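\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\cz}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\minimize}{minimize}

\title{Sharp Sampling Rate for Recovery of Sparse Signals\\ in a General Transform Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

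\begin{document}
\maketitle

\begin{abstract}
A signal whose image under an injective transform $T:\cz^n\to\cz^N$ is $s$-sparse can be recovered from a few randomly chosen entries by $\ell_1$ minimization. Lee, Li, Jin, and Ye proved this for a number of samples of order $\kappa^2\mu s\log(N\kappa)$, where $\mu$ is an incoherence parameter and $\kappa$ is the condition number of $T$. In this paper, we show that
\[
(1+o(1))\,\mu_* s\max\{\log s,\ 2\log(N/s)\}
\]
samples suffice, where $\mu_*\le2\mu$ for every $T$ and $\mu_*\le\mu$ if $T^*T=I_n$. We also show that this bound is optimal, including its leading constant. For the discrete Fourier transform we lower the bound to $(1+o(1))\,s\max\{\log s,\log(N/s)\}$. This is the exact first-order threshold for the worst fixed signal whenever $s$ divides $N$ and $s\to\infty$. The general result extends to noisy samples, variable density sampling, and circulant transforms. Its proof replaces the golfing scheme by a sequential argument in which each sample raises the minimum of a convex potential over the remaining descent directions.
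\end{abstract}

\section{Introduction}
\label{sec:intro}

Compressed sensing \cite{crt,donoho} recovers an $s$-sparse vector of length $N$ from $m\ll N$ linear measurements by minimizing the $\ell_1$-norm. For real Gaussian measurements, the number needed to recover a fixed vector is known precisely. It is asymptotic to $2s\log(N/s)$ when $s/N$ is small \cite{dt,crpw}.

In imaging, the measurements are usually samples of a fixed transform, and the theory is less precise. Cand\`es, Romberg, and Tao \cite{crt} showed that $O(s\log N)$ random Fourier coefficients determine a fixed sparse vector. Cand\`es and Recht \cite{cr} noted that the constant in that result is about $20$, and described finding the minimum number of coefficients as a very difficult question. Using the golfing scheme of Gross \cite{gross}, Cand\`es and Plan \cite{cp} obtained $O(\mu s\log N)$ for isotropic measurements with incoherence $\mu$. Kueng and Gross \cite{kg} removed isotropy at the price of a condition number and a second incoherence condition, which they suspected could be relaxed. Their constant is $228$ for large $s$ and $N$.

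Many signals become sparse only after an analysis operator $\Phi$ is applied \cite{cenr}. Structured measurements of such signals were studied by Krahmer, Needell, and Ward \cite{knw} and Poon \cite{poon} for tight frames, and by Alberti and Santacesaria \cite{as} for general frames. Their bounds involve localization parameters of the frame.

The work closest to ours is that of Lee, Li, Jin, and Ye \cite{lljy}. They combined $\Phi$ and the measurement transform $\Psi$ into one map $T=\Phi\Psi^\dagger:\cz^n\to\cz^N$. The task is then to recover $x\in\cz^n$, with $Tx$ being $s$-sparse, from its entries $S_\Omega x$ at random indices $\Omega=\{\omega_1,\dots,\omega_m\}$. The estimate is the solution to
\begin{equation}
\label{eq:prog}
\minimize_{g\in\cz^n}\ \norm{Tg}_1\quad\text{subject to}\quad S_\Omega g=S_\Omega x .
\end{equation}
Let $T$ be injective with condition number $\kappa$, and put
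\[
\widetilde T=(T^\dagger)^*,\qquad
\gamma=\frac{2}{\sigma_{\max}^2(T)+\sigma_{\min}^2(T)},\qquad
\mu=n\max_{k}\max\{\gamma\norm{Te_k}_\infty^2,\ \gamma^{-1}\norm{\widetilde Te_k}_\infty^2\}.
\]
Their main theorem concerns i.i.d.\ uniform indices. It states that $x$ is the unique minimizer with probability $1-e^{-\beta}-3/n$ if
\begin{equation}
\label{eq:old}
m\ge C(1+\beta)\,\frac{\kappa^2+1}{2}\,\mu s\left[\log N+\log\left(\norm{T}_{1\to2}\norm{T^\dagger}_{2\to\infty}\right)\right].
\end{equation}
In \cite{lljy} the factor $(\kappa^2+1)/2$ is written as $1/(1-\norm{\gamma T^*T-I_n})$.

A parallel line of work recovers all sparse vectors at once through the restricted isometry property (RIP) \cite{rv,hr,bdjr}. Recently, Burstein, Iosevich, and Krause \cite{bik} proved the RIP with $O(s\log(2s)\log(2eN/s))$ rows of a unitary matrix whose entries have equal modulus. The extra factor $\log s$ cannot be avoided in general \cite{bllmr}, so the RIP does not give the rate for a fixed signal. Chen et al.\ \cite{chen} obtained a guarantee without logarithms when the support is random and $m$ is proportional to $N$. To our knowledge, the optimal leading term for a fixed signal was not known, even when $T$ is the Fourier or the Walsh--Hadamard matrix.

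\subsection{Contributions}

We replace \eqref{eq:old} by a bound that is sharp to first order. The factor $(\kappa^2+1)/2$ and the second logarithm disappear, and $\beta$ is added to $\log N$ instead of multiplying it. Incoherence is required of $\widetilde T$ only. The leading term is $\mu_*s\max\{\log s,2\log(N/s)\}$, and we prove a matching lower bound. In particular, for $s\le N^{2/3}$ the Gaussian count $(2+o(1))s\log(N/s)$ suffices for every fixed signal and every unitary matrix with entries of equal modulus. For the discrete Fourier transform (DFT) we replace the factor $2$ by $1$, with a matching lower bound when $s$ divides $N$. In that case this answers the question raised in \cite{cr} to first order.

The argument borrows from online learning. The progress of an entropy-type potential underlies the loss bounds of Kivinen and Warmuth \cite{kw}, and martingales are a standard way to pass from such bounds to i.i.d.\ samples \cite{ccg}. Smoothed entropies of the kind we use appear in \cite{ghs,ssa}. An entropy potential is also central to \cite{bik}, where it serves to count approximations. Here the potential is driven by the random samples themselves, which is what preserves the leading constant. Our second ingredient is a bound on the null space that needs only $\mu_*s(\log s+O(\log\log N))$ samples. The two ingredients use the same samples, so their costs combine as a maximum rather than a sum.

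\subsection{Organization}

Section~\ref{sec:main} states the main results. Sections~\ref{sec:vd} and~\ref{sec:circ} apply them to variable density sampling and to circulant transforms. Sections~\ref{sec:pf} and~\ref{sec:pf2} contain the proofs, and Section~\ref{sec:concl} lists what remains open. Two supporting estimates are proved in the appendices.

\subsection{Notations}

We write $[N]=\{1,\dots,N\}$, $z[k]$ for an entry of $z$, $e_k$ for a standard basis vector, and $\ip{y}{z}=y^*z$. The coordinate projection onto $J$ is $\Pi_J$. The spectral, Frobenius, and $\ell_p\to\ell_q$ norms are $\norm{\cdot}$, $\norm{\cdot}_F$, and $\norm{\cdot}_{p\to q}$. The pseudo inverse of $T$ is $T^\dagger$. For a real function $R$ on $\cz^n=\mathbb R^{2n}$, its derivative at $h$ in the direction $d$ is $R'(h;d)$. Logarithms are natural. The symbols $C$, $C_i$, and $O(\cdot)$ refer to numerical constants unless a dependence is indicated. We assume $N\ge16$, which can be arranged by appending zero rows to $T$.

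\section{Recovery of Sparse Signals at the Sharp Sampling Rate}
\label{sec:main}

Let $T:\cz^n\to\cz^N$ be injective and let $s\in[N]$. The indices $\omega_1,\dots,\omega_m$ are i.i.d.\ with $\Prob(\omega_t=k)=p_k>0$ for $k\in[n]$. Fix any number
\[
\tau\ge\max_{|\widetilde J|\le s}\norm{\Pi_{\widetilde J}T},
\]
for example $\tau=\norm T$. Define
\begin{equation}
\label{eq:defs}
\mu_*:=\tau^2\max_{k\in[n]}\frac{\norm{\widetilde Te_k}_\infty^2}{p_k},
\qquad
\Lambda:=\max\Big\{\log s,\ 2\log\frac Ns\Big\}.
\end{equation}
Note that $\frac23\log N\le\Lambda\le2\log N$. For a failure probability $\eta\in(0,1)$, put
\[
\ell:=\log\log N+\log(1/\eta)\ge1 .
\]

\begin{theorem}
\label{thm:main}
Let $T$ be injective and let $x\in\cz^n$ be a fixed vector such that $Tx$ is $s$-sparse. If
\begin{equation}
\label{eq:main}
m\ge\mu_*s\left(\sqrt\Lambda+C\sqrt\ell\right)^2,
\end{equation}
then, with probability at least $1-\eta$, the only minimizer to \eqref{eq:prog} is $x$.
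\end{theorem}

\begin{proof}
The proof is given in Section~\ref{sec:pf}.
\end{proof}

If $N\to\infty$ and $\log(1/\eta)=o(\log N)$, the right-hand side of \eqref{eq:main} is $(1+o(1))\mu_*s\Lambda$, uniformly in $T$ and $s$.

\begin{rem}
For uniform sampling and $\tau=\norm T$, we have
\[
\mu_*\le\gamma\norm T^2\mu=\frac{2\kappa^2}{\kappa^2+1}\,\mu\le2\mu .
\]
Thus, under the hypotheses of \cite{lljy}, the condition $m\ge C\mu s(\log N+\beta)$ gives recovery with probability $1-e^{-\beta}$ for every $\kappa$. For invertible $T$, $\mu_*$ is also at most the product of the condition number and the incoherence parameter in the main theorem of \cite{kg}. Their second incoherence condition is not needed.
\end{rem}

The DFT allows a smaller constant. Put $\Lambda_F:=\max\{\log s,\log(N/s)\}$.

\begin{theorem}
\label{thm:dft}
Let $T=N^{-1/2}(e^{2\pi\ii jk/N})_{j,k\in\mathbb Z_N}$, let the sampling be uniform, and let $x$ be a fixed vector such that $Tx$ is $s$-sparse. If $0<\varepsilon\le1$ and
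\[
m\ge(1+\varepsilon)s\Lambda_F,
\]
then, with probability at least $1-C_\varepsilon/\sqrt{\log N}$, the only minimizer to \eqref{eq:prog} is $x$. The constant $C_\varepsilon$ depends only on $\varepsilon$.
\end{theorem}

\begin{proof}
The proof is given in Section~\ref{sec:pf:dft}.
\end{proof}

The next theorem shows that neither leading term can be reduced.

\begin{theorem}
\label{thm:conv}
Fix $0<\varepsilon<1$, let the sampling be uniform, and let $s\to\infty$ with $N\ge s$. In each of the following cases there is a fixed $x$, with $Tx$ being $s$-sparse, that fails to minimize \eqref{eq:prog} with probability tending to one.
\begin{enumerate}
\item[(a)] $T$ is the matrix of Theorem~\ref{thm:dft}, $s$ divides $N$, and $m\le(1-\varepsilon)s\Lambda_F$.
\item[(b)] $T$ is the unitary Walsh--Hadamard matrix of order $N=2^d$, $s$ is a power of $4$, and $m\le(1-\varepsilon)s\Lambda$.
\item[(c)] $s$ and $N$ are arbitrary, $T$ is a suitable matrix with $T^*T=I_n$ and $\mu_*=\mu=1$, and $m\le(1-\varepsilon)s\Lambda$.
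\end{enumerate}
\end{theorem}

\begin{proof}
The proof is given in Section~\ref{sec:pf:conv}.
\end{proof}

The factor $\mu_*$ is sharp as well. For a fixed integer $r$, replace $T$ in (c) by $I_r\otimes T$ and place $x$ in the first block. Then $\mu_*=r$, $\Lambda$ changes by $O(\log r)$, and only $(1+o(1))m/r$ samples fall in that block.

The sample size \eqref{eq:main} also gives stability. Let $\Omega'$ be the set of distinct elements of $\Omega$. Given noisy data $x^\sharp$, consider
\begin{equation}
\label{eq:noisy}
\minimize_{g\in\cz^n}\ \norm{Tg}_1\quad\text{subject to}\quad\norm{S_{\Omega'}(g-x^\sharp)}_2\le\epsilon .
\end{equation}

\begin{theorem}
\label{thm:stab}
Let $T$ be injective, $\mu_*s\ge1$, and assume \eqref{eq:main}. Fix any $x\in\cz^n$, and let $J$ index $s$ entries of $Tx$ of largest modulus. With probability at least $1-\eta$, whenever $\norm{S_{\Omega'}(x-x^\sharp)}_2\le\epsilon$, every minimizer $\hat x$ to \eqref{eq:noisy} satisfies
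\[
\norm{\hat x-x}_2\le2\epsilon+C\log^6(N/\eta)\,\frac{\norm{\Pi_{J^c}Tx}_1+\sqrt N\norm T\epsilon}{\tau\sqrt s}.
\]
\end{theorem}

\begin{proof}
The proof is given in Section~\ref{sec:pf:stab}.
\end{proof}

With $\tau=\norm T$, the noise is amplified by $\sqrt{N/s}$ up to logarithms. The factor obtained in \cite{lljy} under \eqref{eq:old} is at least $\kappa n\sqrt N$. We do not claim that our factor is optimal.

\section{Variable Density Sampling}
\label{sec:vd}

Krahmer and Ward \cite{kwvd} proposed matching the density to the local incoherence. As observed in \cite{kg}, one may also rescale individual measurements without changing the program. Theorem~\ref{thm:main} accommodates both.

\begin{cor}
\label{cor:vd}
Let $T$ be injective, let $D=\diag(d_1,\dots,d_n)$ with $d_k>0$, and let $p_k$ be proportional to $\norm{\widetilde Te_k}_\infty^2/d_k^2$. Then Theorem~\ref{thm:main} holds with $\mu_*$ replaced by
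\[
\bar\mu_D:=\norm{TD}^2\sum_{k=1}^n\norm{\widetilde Te_k}_\infty^2/d_k^2 .
\]
\end{cor}

\begin{proof}
The substitution $g=Dg'$ turns \eqref{eq:prog} into the same program for the transform $TD$ and the signal $D^{-1}x$. Apply Theorem~\ref{thm:main} with $(TD)^\dagger=D^{-1}T^\dagger$ and $\tau=\norm{TD}$.
\end{proof}

If the columns of $T$ are orthogonal, the choice $d_k=1/\norm{Te_k}_2$ gives $\bar\mu_D=\sum_k\norm{Te_k}_\infty^2/\norm{Te_k}_2^2$. The density and the average incoherence then agree with those of \cite{lljy}.

\section{Circulant Transforms}
\label{sec:circ}

Let $\Psi$ be the unitary DFT on $n$ points, in one or more dimensions. Let $\Phi$ be a stack of $q$ circular convolutions, so that $T=\Phi\Psi^*$ and $N=qn$. Anisotropic total variation is an example, for which $O(s\log N)$ samples are known to suffice \cite{crt,poontv}. Following \cite{lljy}, we observe all frequencies $k$ with $Te_k=0$ and draw $m$ further frequencies uniformly from the rest.

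\begin{cor}
For this sampling scheme, the conclusion of Theorem~\ref{thm:main} holds if $m\ge s(\sqrt\Lambda+C\sqrt\ell)^2$. For a single one-dimensional convolution, the conclusion of Theorem~\ref{thm:dft} holds if $m\ge(1+\varepsilon)s\Lambda_F$.
\end{cor}

\begin{proof}
We have $Te_k=\lambda_k\otimes\Psi^*e_k$, where $\lambda_k\in\cz^q$ lists the filter responses at frequency $k$. Delete the zero columns and normalize the others, as in the proof of Corollary~\ref{cor:vd}. The new transform has at most $n$ orthonormal columns, with entries of modulus at most $n^{-1/2}$. Hence $\mu_*\le1$.

For $q=1$, the substitution $g'[k]=\lambda_kg[k]$ gives the program of Theorem~\ref{thm:dft} with all null frequencies observed. Draw $m$ uniform indices from all frequencies, and redraw those that are null from the rest. This produces the present scheme and only adds constraints that the signal satisfies.
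\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:pf}

Instead of constructing a dual certificate, we show directly that no descent direction vanishes on $\Omega$.

Replacing $T$ by $T/\tau$, we assume $\tau=1$. Let $J$ index $s$ entries of $Tx$ of largest modulus. Choose $\sigma\in\cz^N$ supported on $J$, with entries of modulus one there, such that $\ip{\sigma}{Tx}=\norm{\Pi_JTx}_1$. Define
\[
U(h):=\sqrt s\,\norm{\Pi_JTh}_2,\qquad W(h):=\norm{\Pi_{J^c}Th}_1,
\]
and
\[
\cN_t:=\{h\in\cz^n:\ h[\omega_1]=\dots=h[\omega_t]=0\},\qquad \cN_0:=\cz^n .
\]
For all $h\in\cz^n$ and $k\in[n]$,
\begin{gather}
|h[k]|\le\sqrt{\mu_*p_k}\,\norm{Th}_1,\label{eq:F1}\\
\norm{Th}_1\le U(h)+W(h),\qquad U(h)\le\sqrt s\,\norm h_2,\label{eq:F2}\\
\norm{\Pi_{J^c}Th}_2^2\le\norm h_2^2+W(h)^2/s.\label{eq:F3}
\end{gather}
Here \eqref{eq:F1} follows from $h[k]=\ip{\widetilde Te_k}{Th}$, and \eqref{eq:F2} from Cauchy--Schwarz and $\tau=1$. For \eqref{eq:F3}, the $s$ largest entries of $\Pi_{J^c}Th$ contribute at most $\norm h_2^2$, and each remaining entry has modulus at most $W(h)/s$.

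The theorem is trivial for $x=0$. Otherwise, squaring and summing \eqref{eq:F1} for $h=x$ and using \eqref{eq:F2} gives $\mu_*s\ge1$. We assume this inequality from now on. The sparsity of $Tx$ is not used again until the last step.

The first lemma shows that the samples remove every point of moderate norm from a fixed convex set.

\begin{lemma}[Escape from a Convex Set]
\label{lem:escape}
Let $\rho\ge1/4$, $0<\alpha\le1/2$, and $L\ge1$. Let $\cK\subset\cz^n$ be a fixed closed convex set on which $W(h)\le1$ and $s\norm h_2^2\ge\rho$. Put
\[
B:=\frac1\rho\log\Big(1+\frac N{\alpha s}\Big)+\frac{\log(4eL)}\alpha ,
\]
and suppose that
\begin{equation}
\label{eq:escape}
m\ge2(1+2\alpha)\mu_*s\left(\sqrt{(1+5\alpha)B}+\sqrt{10\log(1/\eta)}\right)^2 .
\end{equation}
Then, with probability at least $1-\eta$, every $h\in\cK\cap\cN_m$ has $s\norm h_2^2>L$.
\end{lemma}

\begin{proof}
The proof is given in Section~\ref{sec:pf:escape}.
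\end{proof}

The second lemma excludes points of large norm. Since $L$ enters $B$ through its logarithm, a polylogarithmic bound is enough.

\begin{lemma}[Localization of the Null Space]
\label{lem:local}
If $m\ge\mu_*s(\log s+C_1\ell)$, then with probability at least $1-\eta$,
\[
s\norm h_2^2\le C_2\log^9(N/\eta)\,W(h)^2\qquad\text{for all }h\in\cN_m .
\]
\end{lemma}

\begin{proof}
The proof is given in Section~\ref{sec:pf:local}.
\end{proof}

We now deduce the theorem. Put $\theta:=1/\log N<0.37$ and
\[
\cK=\{h:\ W(h)\le1,\ \re\ip{\sigma}{Th}\ge1-\theta\}.
\]
Since $|\ip\sigma{Th}|\le U(h)\le\sqrt s\norm h_2$, we may take $\rho=(1-\theta)^2\ge1/4$. Apply both lemmas with $\eta/2$ in place of $\eta$, and with
\[
L=C_2\log^9(2N/\eta),\qquad\alpha=\tfrac12\min\{1,\sqrt{\ell/\Lambda}\}.
\]
Then $\log L=O(\ell)$, $\log(1/\alpha)=O(\ell)$, $1/\rho=1+O(\theta)$, and $\theta\Lambda\le2$. Therefore
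\[
B\le\Lambda/2+O(\sqrt{\Lambda\ell}+\ell).
\]
As $\alpha\Lambda\le\sqrt{\Lambda\ell}$, the right-hand side of \eqref{eq:escape} is at most $\mu_*s(\Lambda+O(\sqrt{\Lambda\ell}+\ell))$. So \eqref{eq:main} implies the hypotheses of both lemmas when $C$ is large.

With probability at least $1-\eta$, both conclusions hold, and together they give $\cK\cap\cN_m=\emptyset$. Every nonzero $h\in\cN_m$ then has $W(h)>0$ and $h/W(h)\notin\cK$. Hence
\begin{equation}
\label{eq:nsp}
s\norm h_2^2\le LW(h)^2\quad\text{and}\quad\re\ip\sigma{Th}\le(1-\theta)W(h)\qquad\text{for all }h\in\cN_m .
\end{equation}
For such $h$,
\begin{equation}
\label{eq:growth}
\begin{aligned}
\norm{T(x-h)}_1&\ge\norm{\Pi_JTx}_1-\re\ip\sigma{Th}+W(h)-W(x)\\
&\ge\norm{Tx}_1+\theta W(h)-2W(x).
\end{aligned}
\end{equation}
The feasible points of \eqref{eq:prog} are $x-h$ with $h\in\cN_m$. If $Tx$ is $s$-sparse, then $W(x)=0$, so every $h\ne0$ strictly increases the objective. This proves Theorem~\ref{thm:main}.

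\subsection{Lemmas on fundamental estimates}

Lemma~\ref{lem:local} rests on two estimates. The first is a crude form of known uniform bounds \cite{rv,hr,bdjr}. We include a proof in order to have it in the form needed here.

\begin{lemma}[E1: Uniform Bound]
\label{lem:E1}
Fix a subspace $\cV\subset\cz^n$, a set $\cG\subset[n]$, and $T'\in\cz^{N\times n}$. Suppose that $|h[k]|\le\sqrt{\mu_*p_k}\norm{T'h}_1$ for all $h\in\cV$ and $k\in\cG$. Then for each $t\ge1$, with probability at least $1-\eta$,
\[
\norm{\Pi_\cG h}_2^2\le\frac{C\mu_*}{t}\left(\log^3N+\log(1/\eta)\right)\norm{T'h}_1^2\qquad\text{for all }h\in\cV\cap\cN_t .
\]
\end{lemma}

\begin{proof}
The proof is given in Appendix~\ref{app:E1}.
\end{proof}

The second estimate says that, on the null space, a fixed entry of $h$ soon depends very little on $U(h)$. Its rate is analogous to that of the randomized Kaczmarz method \cite{sv}. Put $K:=1+e\theta^{-3/2}$.

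\begin{lemma}[E2: Decay for a Fixed Entry]
\label{lem:E2}
Fix $k\in[n]$, $\delta>0$, and $t\ge0$. The probability that some $h\in\cN_t$ satisfies
\begin{equation}
\label{eq:bad}
|h[k]|>\sqrt{\mu_*p_k}\,\big(\delta U(h)+KW(h)\big)
\end{equation}
is at most
\[
\frac2{\delta^2}\exp\Big(-\frac t{(1+\theta)^2\mu_*s}\Big).
\]
\end{lemma}

\begin{proof}
The proof is given in Appendix~\ref{app:E2}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:escape}}
\label{sec:pf:escape}

Let $b=\alpha/N$ and $\varphi(r)=(r+b)\log(1+r/b)-r$ for $r\ge0$. Define
\[
R(h):=\frac{U(h)^2}{2\alpha}+\sum_{j\notin J}\varphi\big(|(Th)[j]|\big).
\]
This function is nonnegative and convex. It is coercive because $T$ is injective.

\noindent\textbf{Step 1: Strong convexity.}
The function $w\mapsto\varphi(|w|)$ is twice continuously differentiable on $\cz=\mathbb R^2$. At $|w|=r>0$, its Hessian has eigenvalues $1/(r+b)$ and $r^{-1}\log(1+r/b)\ge1/(r+b)$. At the origin both equal $1/b$. For $w,y\in\cz^{J^c}$ with $\norm w_1\le1$, Cauchy--Schwarz gives
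\[
\sum_j\frac{|y[j]|^2}{|w[j]|+b}\ge\frac{\norm y_1^2}{\norm w_1+Nb}\ge\frac{\norm y_1^2}{1+\alpha}.
\]
Let $h$ and $h+d$ belong to $\cK$. Integrating along the segment between them, and using Cauchy--Schwarz again with \eqref{eq:F2}, we get
\begin{equation}
\label{eq:sc}
R(h+d)-R(h)-R'(h;d)\ge\frac{U(d)^2}{2\alpha}+\frac{W(d)^2}{2(1+\alpha)}\ge\frac{\norm{Td}_1^2}{2(1+2\alpha)} .
\end{equation}

\noindent\textbf{Step 2: Size of the potential.}
Let $h\in\cK$, $w=\Pi_{J^c}Th$, $Q=s\norm h_2^2$, and $H=\log(1+N/(\alpha s))$. We have $\varphi(r)\le r\log(1+r/b)$. Apply Jensen's inequality with weights $|w[j]|$, placing the remaining weight at zero. Together with \eqref{eq:F3} this gives
\[
\sum_{j}\varphi(|w[j]|)\le\log\Big(1+\frac{\norm w_2^2}b\Big)\le\log\Big(1+\frac{N(1+Q)}{\alpha s}\Big)\le H+Q .
\]
Since $U(h)^2\le Q$ and $\alpha\le1/2$,
\begin{equation}
\label{eq:size}
R(h)\le H+s\norm h_2^2/\alpha\qquad\text{for all }h\in\cK .
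\end{equation}
Thus $s\norm h_2^2\ge\chi(R(h))$ on $\cK$, where $\chi(r):=\max\{\rho,\alpha(r-H)\}$.

\noindent\textbf{Step 3: Progress from one sample.}
When $\cK\cap\cN_t$ is nonempty, let $h_t$ minimize $R$ on it. Put $R_t=R(h_t)$, $Q_t=s\norm{h_t}_2^2$, and
\[
Z_{t+1}:=\frac{|h_t[\omega_{t+1}]|^2}{2(1+2\alpha)\mu_*p_{\omega_{t+1}}Q_t}.
\]
Given $\omega_1,\dots,\omega_t$, the mean of $Z_{t+1}$ is exactly
\[
\zeta:=\frac1{2(1+2\alpha)\mu_*s}\le\frac12 .
\]
By \eqref{eq:F1}, \eqref{eq:F2}, and $Q_t\ge1/4$, we have $0\le Z_{t+1}\le(\sqrt{Q_t}+1)^2/(2Q_t)\le5$. When $\cK\cap\cN_t$ is empty, put $Z_{t+1}=\zeta$.

Suppose that $\cK\cap\cN_{t+1}$ is nonempty, and let $d=h_{t+1}-h_t$. Optimality of $h_t$ gives $R'(h_t;d)\ge0$. Also $d[\omega_{t+1}]=-h_t[\omega_{t+1}]$. So \eqref{eq:sc} and \eqref{eq:F1} imply
\[
R_{t+1}\ge R_t+Q_tZ_{t+1}\ge R_t+\chi(R_t)Z_{t+1}.
\]
Let $G(r)=\int_0^rdu/\chi(u)$. The function $\chi$ is $\alpha$-Lipschitz, so it is at most $(1+5\alpha)\chi(R_t)$ on the interval $[R_t,R_t+\chi(R_t)Z_{t+1}]$. Therefore
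\begin{equation}
\label{eq:step}
G(R_{t+1})-G(R_t)\ge\frac{Z_{t+1}}{1+5\alpha}.
\end{equation}

\noindent\textbf{Step 4: Summation.}
Suppose that some $h\in\cK\cap\cN_m$ has $s\norm h_2^2\le L$. Then $h_0,\dots,h_m$ are all defined, and $R_m\le H+L/\alpha$ by \eqref{eq:size}. Moreover,
\[
G(H+L/\alpha)=\frac H\rho+\frac1\alpha\int_0^L\frac{du}{\max\{\rho,u\}}\le B .
\]
Summing \eqref{eq:step} gives $\sum_{t=1}^mZ_t\le(1+5\alpha)B$. Put $M=m\zeta$ and $u=\sqrt{10M\log(1/\eta)}$. Condition \eqref{eq:escape} implies $(1+5\alpha)B\le M-u$.

For $\lambda>0$, the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ yields
\[
\E\big[e^{-\lambda Z_{t+1}}\mid\omega_1,\dots,\omega_t\big]\le\exp\big(-\lambda\zeta+\tfrac52\lambda^2\zeta\big).
\]
Markov's inequality with $\lambda=u/(5M)$ gives $\Prob(\sum_tZ_t\le M-u)\le e^{-u^2/(10M)}=\eta$. This proves the lemma.

\subsection{Proof of Lemma~\ref{lem:local}}
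\label{sec:pf:local}

Reserve the last $m_2=\lceil\mu_*s\rceil$ samples. The first $m_1=m-m_2$ samples satisfy
\[
m_1\ge\mu_*s\big(\log s+(C_1-2)\ell\big).
\]
Choose $P=C_3\log^{3/2}(N/\eta)\ge1$ so that Lemma~\ref{lem:E1}, with $t\ge\mu_*s$ and failure probability $\eta/3$, gives $\sqrt s\norm{\Pi_\cG h}_2\le P\norm{T'h}_1$.

First apply Lemma~\ref{lem:E1} with $\cV=\cz^n$, $\cG=[n]$, and $T'=T$. With probability at least $1-\eta/3$,
\begin{equation}
\label{eq:ev1}
U(h)\le\sqrt s\norm h_2\le P\norm{Th}_1\qquad\text{for all }h\in\cN_{m_1}.
\end{equation}

Next put $\delta=1/(4P^2)$. Let $\cB$ be the set of $k$ for which some $h\in\cN_{m_1}$ satisfies \eqref{eq:bad}. Since $\norm{\Pi_JT}_F^2\le s$, Lemma~\ref{lem:E2} gives
\[
\E\norm{\Pi_JT\Pi_\cB}_F^2=\sum_k\norm{\Pi_JTe_k}_2^2\,\Prob(k\in\cB)\le32P^4s\exp\Big(-\frac{m_1}{(1+\theta)^2\mu_*s}\Big).
\]
We have $(1+\theta)^{-2}\ge\max\{1-2\theta,1/2\}$ and $\theta\log s\le1$. So the last expression is at most $32P^4e^{2-(C_1-2)\ell/2}$. Because $\log P=O(\ell)$, it is at most $\eta/(48P^2)$ when $C_1$ is large. By Markov's inequality, with probability at least $1-\eta/3$,
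\begin{equation}
\label{eq:ev2}
\norm{\Pi_JT\Pi_\cB}\le\frac1{4P}.
\end{equation}

Condition on a first batch for which \eqref{eq:ev1} and \eqref{eq:ev2} hold. Put
\[
\cV=\cN_{m_1},\qquad\cG=[n]\setminus\cB,\qquad T'=(\delta PI_N+K\Pi_{J^c})T .
\]
For $h\in\cV$, \eqref{eq:ev1} gives
\[
\delta U(h)+KW(h)\le\delta P\norm{Th}_1+KW(h)=\norm{T'h}_1 .
\]
By the definition of $\cB$, the hypothesis of Lemma~\ref{lem:E1} holds. Apply that lemma to the reserved samples. With conditional probability at least $1-\eta/3$, every $h\in\cN_m$ satisfies
\[
\sqrt s\norm{\Pi_\cG h}_2\le P\norm{T'h}_1=\tfrac14\norm{Th}_1+PKW(h).
\]
Also, \eqref{eq:ev2} and \eqref{eq:ev1} give $U(\Pi_\cB h)\le\sqrt s\norm h_2/(4P)\le\frac14\norm{Th}_1$. Hence, by \eqref{eq:F2},
\[
U(h)\le U(\Pi_\cG h)+U(\Pi_\cB h)\le\tfrac12\big(U(h)+W(h)\big)+PKW(h).
\]
This means $U(h)\le(1+2PK)W(h)$. Substituting into \eqref{eq:ev1} gives $\sqrt s\norm h_2\le4P^2KW(h)$, which proves the lemma.

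\section{Proofs for Theorems~\ref{thm:dft}, \ref{thm:conv}, and \ref{thm:stab}}
\label{sec:pf2}

\subsection{Proof of Theorem~\ref{thm:dft}}
\label{sec:pf:dft}

We keep the notation of Section~\ref{sec:pf}, now with $\mu_*=\tau=1$. We may assume that $N$ is large in terms of $\varepsilon$. The plan is to take one golfing step \cite{gross,cp}, clip its entries, and handle the excess by Lemma~\ref{lem:escape}. Passing a clipped excess to fresh samples is also used in \cite{chen}.

Put $\delta=\varepsilon/24$, $m_1=\lceil(1+\varepsilon/2)s\Lambda_F\rceil$, and $\lambda=m_1/s$. Then $\lambda\ge\Lambda_F\ge\frac12\log N$. Define
\[
a(\omega)=\sqrt N\,Te_\omega,\qquad u(\omega)=\frac{\ip{a(\omega)}\sigma}s,\qquad v=\frac1\lambda\sum_{t=1}^{m_1}u(\omega_t)a(\omega_t).
\]
For uniform $\omega$, we have $|u|\le1$ and $\E|u|^2=1/s$. Moreover, $\E v=\sigma$ and
\begin{equation}
\label{eq:var}
\E|v[j]-\sigma[j]|^2\le1/\lambda\qquad\text{for all }j .
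\end{equation}
Also $\ip v{Th}=0$ for all $h\in\cN_{m_1}$.

\noindent\textbf{Step 1: Tails of $v$.}
For $|z|=1$, multiplying two exponential series gives
\[
\exp\big(2\re(uz)-|u|^2\big)=c_0(u)+2\re\sum_{k\ge1}c_k(u)z^k,\qquad
c_k(u)=e^{-|u|^2}\sum_{l\ge0}\frac{u^{k+l}\bar u^{\,l}}{(k+l)!\,l!}.
\]
Here $|c_k(u)|\le|u|^k/k!$ for all $k\ge0$. For $j\in\mathbb Z_N$ define
\[
\Delta[j]:=2\sum_{k\ge1}\Big|\E\big[c_k(u(\omega))e^{2\pi\ii kj\omega/N}\big]\Big| .
\]
The map $j\mapsto kj$ is at most $k$-to-one on $\mathbb Z_N$. Parseval's identity and the triangle inequality therefore give
\[
\norm\Delta_2\le2\sum_{k\ge1}\frac{\sqrt k}{k!\sqrt s}\le\frac{2e}{\sqrt s}.
\]
So the deterministic set $J_1:=J\cup\{j:\Delta[j]>\delta/s\}$ has at most $31s/\delta^2$ elements. For $j\notin J_1$ and real $\vartheta$, independence gives
\[
\E\exp\Big(2\lambda\re(e^{\ii\vartheta}v[j])-\sum_{t\le m_1}|u(\omega_t)|^2\Big)\le(1+\Delta[j])^{m_1}\le e^{\delta\lambda}.
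\]

Let $\mathcal E$ be the event $\sum_{t\le m_1}|u(\omega_t)|^2\le(1+\delta)\lambda$. By Chebyshev's inequality it fails with probability at most $1/(\delta^2\lambda)$. Put $I_0(y)=\frac1{2\pi}\int_{-\pi}^\pi e^{y\cos\vartheta}d\vartheta$. Averaging over $\vartheta$, we obtain
\[
\E\big[1_{\mathcal E}\,I_0(2\lambda|v[j]|)\big]\le e^{(1+2\delta)\lambda}.
\]
Restricting the integral to $|\vartheta|\le y^{-1/2}$ shows that $e^y\le C\sqrt y\,I_0(y)$ for $y\ge1$. If $\varrho\ge1-\delta$ and $y=\lambda(\varrho-1+\delta)$, then
\[
(\varrho-1+\delta)^2\sqrt{\lambda\varrho}\le y^2\sqrt{1+y}\le Ce^{2y}.
\]
These two facts give $(\varrho-1+\delta)_+^2\le Ce^{-2\lambda(1-\delta)}I_0(2\lambda\varrho)$ for all $\varrho\ge0$. Hence, for $j\notin J_1$,
\begin{equation}
\label{eq:tail}
\E\big[1_{\mathcal E}\,(|v[j]|-1+\delta)_+^2\big]\le Ce^{-(1-4\delta)\lambda}\le Ce^{-(1+\varepsilon/4)\Lambda_F}\le C\,\frac sN\,N^{-\varepsilon/8}.
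\end{equation}

\noindent\textbf{Step 2: Removing the excess.}
Let $w[j]=0$ for $j\in J_1$. For $j\notin J_1$, let $w[j]$ be the point nearest to $-v[j]$ in the disc of radius $1-\delta$ about zero. Put $r=\sigma-v-w$. Using \eqref{eq:var} on $J_1$ and \eqref{eq:tail} elsewhere, we get
\[
\E\big[1_{\mathcal E}\norm r_2^2\big]\le C_\varepsilon s/\log N .
\]
Therefore $\norm r_2^2\le s/\sqrt{\log N}$, except with probability $C_\varepsilon/\sqrt{\log N}$.

Condition on a first batch with this property, and consider
\[
\cK=\{h:\ W(h)\le1,\ \re\ip r{Th}\ge\delta/2\}.
\]
On $\cK$ we have $s\norm h_2^2\ge\rho:=\delta^2\sqrt{\log N}/4$. Take $\alpha=1/2$, $\eta=1/\log N$, and $L=C_2\log^9(N/\eta)$. Lemma~\ref{lem:escape} then requires only $C_\varepsilon s\sqrt{\log N}$ samples. So it applies to the remaining $m-m_1\ge\varepsilon s(\log N)/5$ samples. Lemma~\ref{lem:local} applies, without conditioning, to all $m$ samples.

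When all these events occur, $\cK\cap\cN_m=\emptyset$, and every nonzero $h\in\cN_m$ has $W(h)>0$. For such $h$,
\[
\re\ip\sigma{Th}=\re\ip r{Th}+\re\ip w{Th}\le\big(\delta/2+1-\delta\big)W(h).
\]
Uniqueness follows from \eqref{eq:growth} with $\delta/2$ in place of $\theta$.

\subsection{Proof of Theorem~\ref{thm:conv}}
\label{sec:pf:conv}

We treat two families. In each, $T$ is unitary, the vectors $a(\omega)=\sqrt N\,Te_\omega$ have entries of modulus one, and $x=T^*\sigma$.

\emph{Fourier family.} Let $M=N/s$ and $J=\{Mu:0\le u<s\}$. Put $\sigma[Mu]=e^{\pi\ii u(u+s)/s}$ on $J$ and $\sigma=0$ elsewhere.

\emph{Real family.} Let $\sqrt N\,T=H_0\otimes H_0\otimes H_1$. Here $H_0$ is a $\pm1$ Hadamard matrix of order $\sqrt s$, and $H_1$ is a $\pm1$ Walsh--Hadamard matrix, whose first row consists of ones. Let $J$ consist of the row indices $(u,u',1)$. Put $\sigma[(u,u',1)]=H_0[u,u']$ on $J$ and $\sigma=0$ elsewhere.

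In both families,
\begin{equation}
\label{eq:flat}
|\ip{a(\omega)}\sigma|=\sqrt s\qquad\text{for all }\omega .
\end{equation}
In the first, this holds because the chirp has zero periodic autocorrelation at every nonzero shift. In the second, it follows from $H_0^\top H_0H_0=\sqrt s\,H_0$.

The two families contain cases (a) and (b). For (c), recall that a Hadamard matrix of order $q+1$ exists for every prime $q\equiv3\pmod4$ \cite{paley}. By the prime number theorem for progressions, the real family has members with parameters $s'\le s$, $s'/s\to1$, and $N'\in(N/2,N]$. These parameters change $\Lambda$ by $O(1)$. Appending $N-N'$ zero rows, and using $\varepsilon/2$ in place of $\varepsilon$, reduces (c) to the real family.

Passing to subsequences, we may assume that the maximum in $\Lambda$ or $\Lambda_F$ is always attained by the same term.

\noindent\textbf{Case 1: The maximum is $\log s$.}
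The restriction of $a(\omega)$ to $J$ is uniformly distributed on an orthogonal basis of $\cz^J$. Since $m\le(1-\varepsilon)s\log s$, the coupon collector's theorem shows that some basis vector $z$ is missed, with probability tending to one. Extend $z$ by zero. Then $T^*z\in\cN_m$, and $\ip\sigma z\ne0$ by \eqref{eq:flat}. For a small $c\in\cz$ with a suitable phase,
\[
\norm{\sigma-cz}_1=s-\re(c\ip\sigma z)+O(s|c|^2)<s .
\]
So $x$ is not a minimizer.

\noindent\textbf{Case 2: The maximum is the other term.}
Now $N/s\to\infty$. Put $\nu=1$ for the real family and $\nu=1/2$ for the Fourier family. Removing samples enlarges the feasible set, so we may assume
\[
m=\lfloor(1-\varepsilon)2\nu s\log(N/s)\rfloor .
\]
Let $\xi(\omega)=\overline{\ip{a(\omega)}\sigma}/\sqrt s$, which has modulus one. Let $A\in\cz^{m\times N}$ have rows $\xi(\omega_t)a(\omega_t)^*$, and denote its columns by $b_j$. In terms of $z=Tg$, the constraint in \eqref{eq:prog} is $Az=\sqrt s\,\mathbf 1$, where $\mathbf 1$ is the vector of ones. The nonzero eigenvalues of $A^*A$ are at least $N$, so
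\begin{equation}
\label{eq:quot}
\norm{A^\dagger y}_1\le\sqrt N\norm{A^\dagger y}_2\le\norm y_2\qquad\text{for all }y\in\cz^m .
\end{equation}
We build a solution of smaller $\ell_1$-norm from columns that correlate with $\mathbf 1$.

Fix $\delta>0$ with $(1+\delta)^4(1-\varepsilon)<1$, and fix an integer $D\ge1+1/\delta$. Let $b\in\cz^m$ have i.i.d.\ entries, uniform on $\{\pm1\}$ for the real family and on the unit circle for the Fourier family. Let $\psi_0(b)$ be the indicator of the event
\[
\frac1m\sum_t\re b[t]\ge\frac{(1+\delta)^2}{\sqrt s},
\]
and put $q=\E\psi_0(b)$. The variance of $\re b[t]$ is $\nu$. Theorem~\ref{thm:mdp} gives $q=(N/s)^{-(1+\delta)^4(1-\varepsilon)+o(1)}$, and therefore
\begin{equation}
\label{eq:many}
\frac m{qN}\to0 .
\end{equation}

For the real family put $\psi=\psi_0$. For the Fourier family, let $\psi$ be the convolution of $\psi_0$, in each variable, with the Fej\'er kernel whose Fourier coefficients are $(1-|k|/D)_+$. In both cases $0\le\psi\le1$ and $\E\psi(b)=q$. By symmetry under permutations and conjugation,
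\[
\E[\psi(b)b]=qc\,\mathbf 1\qquad\text{with a real }\ c\ge\Big(1-\frac1D\Big)\frac{(1+\delta)^2}{\sqrt s}\ge\frac{1+\delta}{\sqrt s}.
\]

We claim that there is a set $I$ of at least $c_DN$ column indices, with $c_D>0$ depending only on $D$, such that the random vectors $(\psi(b_j),\psi(b_j)b_j)$, $j\in I$, have mean $(q,qc\mathbf 1)$ and are pairwise uncorrelated.

For the real family take $I=J^c$. For distinct $j,j'\in I$, the signs $b_j[t]$ satisfy $\E b_j[t]=\sigma[j]/\sqrt s=0$ and $\E b_j[t]b_{j'}[t]=0$. The rows of $A$ are independent, so these columns are pairwise independent copies of $b$.

For the Fourier family take
\[
I=\Big\{0\le j<\frac ND:\ \operatorname{dist}\Big(\frac jM-\frac1{4D},\,\mathbb Z\Big)<\frac1{8D^2}\Big\}.
\]
Since $M,s\to\infty$, we have $|I|=(1+o(1))N/(4D^3)$. Let $j\ne j'$ belong to $I$, and let $k,k'$ be integers of modulus at most $D$, not both zero. Then
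\[
\E\big[b_j[t]^kb_{j'}[t]^{k'}\big]=\E\big[\xi(\omega)^{k+k'}e^{-2\pi\ii(kj+k'j')\omega/N}\big].
\]
If $k+k'=0$, this vanishes because $0<|k(j-j')|<N$. Otherwise $(k+k')/(4D)$ has distance at least $1/(4D)$ from $\mathbb Z$. It differs from $(kj+k'j')/M$ by less than $1/(4D)$ modulo one, so $M$ does not divide $kj+k'j'$. Since $\xi$ has period $s$, averaging over each residue class modulo $s$ again gives zero. Thus $(b_j,b_{j'})$ has the same moments of degree at most $D$ in each variable as two independent copies of $b$. The functions $\psi(b)$ and $\psi(b)b[t]$ are trigonometric polynomials of such degree, which proves the claim.

Put $w[j]=\psi(b_j)/(q|I|)$ for $j\in I$ and $w[j]=0$ otherwise. The claim and $\psi^2\le\psi$ give
\[
\E(\norm w_1-1)^2\le\frac1{q|I|},\qquad\E\norm{Aw-c\mathbf 1}_2^2\le\frac m{q|I|}.
\]
Both bounds tend to zero by \eqref{eq:many}. Since $\mathbf 1=A\sigma/\sqrt s$ lies in the range of $A$, the vector
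\[
z=\frac{\sqrt s}c\Big(w+A^\dagger(c\mathbf 1-Aw)\Big)
\]
satisfies $Az=\sqrt s\,\mathbf 1$. By \eqref{eq:quot}, with probability tending to one,
\[
\norm z_1\le\frac s{1+\delta}\big(\norm w_1+\norm{Aw-c\mathbf 1}_2\big)<s=\norm{Tx}_1 .
\]
So $x$ is not a minimizer.

\subsection{Proof of Theorem~\ref{thm:stab}}
\label{sec:pf:stab}

Normalize $\tau=1$. Apart from the inequality $\mu_*s\ge1$, which is now assumed, the proofs of \eqref{eq:nsp} and \eqref{eq:growth} did not use the sparsity of $Tx$. So both hold with probability at least $1-\eta$.

Write $x-\hat x=h+d$, where $d=\Pi_{\Omega'}(x-\hat x)$ and $h\in\cN_m$. Both $x$ and $\hat x$ are feasible for \eqref{eq:noisy}, so $\norm d_2\le2\epsilon$. By optimality of $\hat x$ and \eqref{eq:growth},
\[
\norm{Tx}_1\ge\norm{T(x-h)}_1-\norm{Td}_1\ge\norm{Tx}_1+\theta W(h)-2W(x)-2\sqrt N\norm T\epsilon .
\]
Hence $W(h)\le2(\log N)\big(W(x)+\sqrt N\norm T\epsilon\big)$. By \eqref{eq:nsp}, $\norm h_2\le\sqrt{L/s}\,W(h)$. The theorem follows because $\sqrt L\log N\le C\log^6(N/\eta)$.

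\section{Conclusion}
\label{sec:concl}

We determined the worst-case sampling rate, to first order, for $\ell_1$ recovery of a fixed signal that is sparse under an injective transform. The rate is the larger of a coupon collector term, $\mu_*s\log s$, and a term of Gaussian form, $2\mu_*s\log(N/s)$. For the DFT, the second term is halved.

Several questions remain. We did not optimize the constant in the lower-order part of \eqref{eq:main}, and that part may dominate at practical sizes. The Fourier lower bound uses a subgroup of order $s$, so the threshold for prime $N$ is not determined here. We also did not treat the group sparsity models of \cite{lljy}.

\appendices

\section{Auxiliary results}

\begin{theorem}[Uniform Convexity \cite{bcl}]
\label{thm:bcl}
For $1<r\le2$ and complex vectors $w,y$,
\[
\tfrac12\big(\norm{w+y}_r^2+\norm{w-y}_r^2\big)\ge\norm w_r^2+(r-1)\norm y_r^2 .
\]
\end{theorem}

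Consequently $t\mapsto\norm{w+ty}_r^2-(r-1)t^2\norm y_r^2$ is convex on $\mathbb R$. So $F=\norm\cdot_r^2$ satisfies
\begin{equation}
\label{eq:bcl}
F(w+y)\ge F(w)+F'(w;y)+(r-1)\norm y_r^2 .
\end{equation}

\begin{theorem}[{Moderate Deviations \cite[Section~3.7]{dz}}]
\label{thm:mdp}
Let $X_1,X_2,\dots$ be i.i.d.\ bounded real random variables with mean zero and variance $\nu>0$. If $y_m\to\infty$ and $y_m/\sqrt m\to0$, then
\[
\log\Prob\Big(\sum_{t\le m}X_t\ge y_m\sqrt m\Big)=-(1+o(1))\frac{y_m^2}{2\nu}.
\]
\end{theorem}

\section{Proof of Lemma~\ref{lem:E1}}
\label{app:E1}

We use Maurey's empirical method, as in \cite{rv}, at dyadic levels, as in \cite{hr}. By the Hahn--Banach theorem, for each $k\in\cG$ there is $c_k\in\cz^N$ such that
\[
\norm{c_k}_\infty\le1\qquad\text{and}\qquad h[k]=\sqrt{\mu_*p_k}\,\ip{c_k}{T'h}\quad\text{for all }h\in\cV .
\]

Let $i_0=\lceil\log_4N\rceil$ and $1\le i\le i_0$. Every $z$ with $\norm z_1\le1$ is the mean of a distribution on the $4N$ atoms $\pm\sqrt2e_j$, $\pm\ii\sqrt2e_j$. Let $z'$ be an average of $q_i=\lceil C4^i\log N\rceil$ independent draws from this distribution. By Hoeffding's inequality and a union bound over $|\cG|\le n\le N$ indices, some realization satisfies
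\begin{equation}
\label{eq:maurey}
|\ip{c_k}{z-z'}|\le2^{-i-1}\qquad\text{for all }k\in\cG .
\end{equation}
Let $\mathcal S_i$ be the family of sets $\{k\in\cG:|\ip{c_k}{z'}|>2^{-i-1}\}$, as $z'$ ranges over all averages of $q_i$ atoms. Let $\mathcal S_{i_0+1}$ be the family of all subsets of $\cG$. Then $\log|\mathcal S_i|\le C4^i\log^2N$ for all $i\le i_0+1$.

Write $p(S)=\sum_{k\in S}p_k$. A fixed set $S$ contains no sampled index with probability at most $e^{-tp(S)}$. By a union bound, with probability at least $1-\eta$, for every $i$ and every $S\in\mathcal S_i$ containing no sampled index,
\begin{equation}
\label{eq:miss}
t\,p(S)\le C4^i\log^2N+\log(2^i/\eta).
\end{equation}

On this event, let $h\in\cV\cap\cN_t$ and $z=T'h$. By homogeneity it suffices to treat $\norm z_1=1$, since $z=0$ forces $\Pi_\cG h=0$. For $i\le i_0$, take $z'$ as in \eqref{eq:maurey} and let $S_i\in\mathcal S_i$ be its set. Then $S_i$ contains every $k\in\cG$ with $|\ip{c_k}z|>2^{-i}$. It contains no sampled index, because $\ip{c_k}z=0$ at sampled indices in $\cG$. Let $S_{i_0+1}$ consist of all unsampled indices in $\cG$. Then $|\ip{c_k}z|^2\le\sum_i4^{1-i}1_{S_i}(k)$ for all $k\in\cG$, and \eqref{eq:miss} gives
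\[
\norm{\Pi_\cG h}_2^2\le\mu_*\sum_{i=1}^{i_0+1}4^{1-i}p(S_i)\le\frac{C\mu_*}t\left(\log^3N+\log(1/\eta)\right).
\]

\section{Proof of Lemma~\ref{lem:E2}}
\label{app:E2}

Put $r=1+\theta$ and define the homogeneous potential
\[
R(h):=U(h)^2+e^2\theta^{-2}\norm{\Pi_{J^c}Th}_r^2 .
\]
On $\cz^N$ we have $\norm w_r\le\norm w_1\le N^\theta\norm w_r=e\norm w_r$. By \eqref{eq:bcl}, Cauchy--Schwarz, and \eqref{eq:F2}, for all $h$ and $d$,
\begin{equation}
\label{eq:sc2}
R(h+d)-R(h)-R'(h;d)\ge U(d)^2+\frac{W(d)^2}\theta\ge\frac{\norm{Td}_1^2}{1+\theta}.
\end{equation}
Consider the closed convex set
\[
\cK=\Big\{h:\ \frac{\re h[k]}{\sqrt{\mu_*p_k}}\ge1+KW(h)\Big\}.
\]
On $\cK$, \eqref{eq:F1} and \eqref{eq:F2} give $U(h)\ge1+(K-1)W(h)$. Since $(K-1)^2=e^2\theta^{-3}$,
\begin{equation}
\label{eq:size2}
1\le R(h)\le(1+\theta)U(h)^2\le(1+\theta)s\norm h_2^2\qquad\text{for all }h\in\cK .
\end{equation}

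Let $h_t$ minimize $R$ on $\cK\cap\cN_t$ and put $R_t=R(h_t)$. If that set is empty, put $R_t=\infty$. When $R_t<\infty$, define
\[
X:=\frac{|h_t[\omega_{t+1}]|^2}{(1+\theta)\mu_*p_{\omega_{t+1}}}.
\]
We claim that
\begin{equation}
\label{eq:contract}
\frac1{R_{t+1}}\le\frac1{R_t}\Big(1-\frac X{R_t}\Big).
\end{equation}
Inequality \eqref{eq:sc2} at $h=0$, together with \eqref{eq:F1}, gives $X\le R_t$. This proves the claim when $R_{t+1}=\infty$.

Otherwise, optimality of $h_t$ and homogeneity give $R'(h_t;h_{t+1})\ge R'(h_t;h_t)=2R_t$. For $c>0$, apply \eqref{eq:sc2} at $h_t$ with $d=ch_{t+1}-h_t$. Since $d[\omega_{t+1}]=-h_t[\omega_{t+1}]$, \eqref{eq:F1} yields
\[
c^2R_{t+1}\ge(2c-1)R_t+X .
\]
The choice $c=R_t/R_{t+1}$ gives \eqref{eq:contract}.

By \eqref{eq:size2}, the conditional mean of $X/R_t$ is
\[
\frac{\norm{h_t}_2^2}{(1+\theta)\mu_*R_t}\ge\frac1{(1+\theta)^2\mu_*s}.
\]
Since $R_0\ge1$, iterating \eqref{eq:contract} gives
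\[
\E\frac1{R_t}\le\exp\Big(-\frac t{(1+\theta)^2\mu_*s}\Big).
\]

Finally, suppose that $h\in\cN_t$ satisfies \eqref{eq:bad}. Multiply $h$ by a scalar so that $h[k]/\sqrt{\mu_*p_k}=1+KW(h)$. Then $h\in\cK$ and $\delta U(h)<1$, so $R_t\le2/\delta^2$ by \eqref{eq:size2}. Markov's inequality applied to $1/R_t$ proves the lemma.

\end{document}
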